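# Marking sheets: a short proof of the Izmestiev–Joswig theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izmestiev and Joswig characterized the coverings of a closed 3-manifold, branched over a link, that arise by unfolding a triangulation. They deduced that every closed orientable 3-manifold is a component of the partial unfolding of a triangulated 3-sphere. We prove their characterization in full by three short elementary lemmas. The proof works over every closed PL manifold in every dimension $d\ge2$, and it shows that their homological hypothesis is redundant.

## 1. Introduction

Manifolds, links and triangulations are piecewise linear (PL). Throughout, $N$ is a closed connected manifold of dimension $d\ge 2$. A *facet* is a $d$-simplex and a *ridge* is a $(d-1)$-simplex.

Let $K$ be a triangulation of $N$. If two facets $\sigma,\tau$ share a ridge, the *perspectivity* from $\sigma$ to $\tau$ fixes the vertices of that ridge and sends the remaining vertex of $\sigma$ to the remaining vertex of $\tau$.

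Take one copy $(\sigma,v)$ of each facet $\sigma$ for each vertex $v$ of $\sigma$. Glue $(\sigma,v)$ to $(\tau,w)$ along the common ridge whenever the perspectivity sends $v$ to $w$. The result is the *partial unfolding* $\widehat K$. It comes with a projection $r:\widehat K\to N$.

The main results of Izmestiev and Joswig [IJ, Theorems 2.4.1 and 2.4.3] are the following.

**Theorem A (Topological Characterization Theorem).** *Let $N$ be a closed 3-manifold. Let $f:M\to N$ be a connected branched covering with at most four sheets, branched over a knot or link $L$. Suppose that over each point of $L$ there is exactly one point of branching index 2, and that all other points are regular. Then there are a triangulation $K$ of $N$ and a PL homeomorphism $\varphi$ from $M$ onto a component of $\widehat K$ with $r\circ\varphi=f$.*

In [IJ] it is also assumed that $L$ is a boundary mod 2. We will not need this.

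**Theorem B.** *Every closed connected orientable 3-manifold is homeomorphic to a component of the partial unfolding of a triangulation of $S^3$.*

### Previous proofs

- **Izmestiev and Joswig [IJ]** triangulate a neighbourhood of $L$ explicitly, with cases for orientability and monodromy. They extend the triangulation over handles of index 0, 1, 2 and 3, using anti-prismatic subdivisions and a theorem of Goodman and Onishi [GO]. They identify the unfolding through its monodromy, using a theory developed earlier in their paper.
- **Hilden, Montesinos, Tejada and Toro [HMTT]** give a constructive proof for coverings of $S^3$ with two or three sheets. It is based on a new "butterfly" representation of links.
- **Witte [Wi]** treats coverings of spheres of any dimension. He builds the triangulation along a shelling, with three cases at each step, and maintains a commutative diagram of monodromy homomorphisms. He identifies the unfolding using the theory of [IJ].

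The last two proofs give Theorem B. They do not give Theorem A for general $N$.

### What is new

A *lift* of a simplex of $N$ is a simplex of $M$ mapping onto it. The lift is *regular* if $f$ is a local homeomorphism at its interior points. We prove the following statement, of which Theorem A is an immediate consequence.

**Theorem C.** *Let $f:M\to N$ be a branched covering with $d+1$ sheets, simplicial over a triangulation $T$ of $N$. The space $M$ may be disconnected. Suppose that*

$$\text{every $k$-simplex of $T$ has at least $k+1$ regular lifts}\qquad(0\le k\le d).\tag{$*$}$$

*Then there are a subdivision $K$ of $T$ and a PL homeomorphism $\varphi:M\to\widehat K$ with $r\circ\varphi=f$.*

Condition $(*)$ is also necessary, and Theorem C answers [IJ, Problem 5.1.1] for closed manifolds of every dimension (Section 5). To my knowledge, this generality is new.

Here is the idea. Each facet $(\sigma,v)$ of $\widehat K$ has one distinguished vertex, its copy of $v$. We construct these distinguished points directly in $M$, and call them *marks*. The condition they must satisfy is local, so we can place them one simplex of $T$ at a time. Once they are placed, the map $\varphi$ can be written down.

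The proof uses no handle decomposition, shelling, link diagram, fundamental group or monodromy. It needs no separate construction near the branch set, and it quotes no result about colourings or unfoldings.

Some ingredients are known. Lemma 1 is a form of the colour-extension theorem of Goodman and Onishi [GO], Izmestiev [I] and Witte [Wi], and we prove it in full. Witte also uses sheets as colours, bisects monochromatic edges, and uses the count in $(*)$ as a property of local monodromy groups. The simplification lies in Lemmas 2 and 3, which replace the global constructions and the monodromy theory.

As in [IJ], Theorem B follows from Theorem A and the classical Hilden–Montesinos theorem. An optional appendix derives the form of that theorem we need from the Lickorish–Wallace surgery theorem.

## 2. Conventions

We use Fox's notion of branched covering [F] in its PL form. A map $f:M\to N$ of compact polyhedra is an *$n$-sheeted branched covering* if the following hold.

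1. For some triangulation of $M$ and some triangulation $T$ of $N$, the map $f$ is simplicial and injective on each simplex.
2. For some subcomplex $L$ of $T$ of dimension at most $d-2$, the map $f$ is an ordinary $n$-sheeted covering over $N\setminus L$.
3. Each point of $M$ has arbitrarily small open neighbourhoods $U$ such that $U\setminus f^{-1}(L)$ is nonempty and connected.

Condition 3 is automatic when $M$ is a closed $d$-manifold. Subdivisions of $T$ pull back to $M$, and the three conditions persist.

A point of $M$ is *regular* if $f$ is a local homeomorphism there. The *branching index* of a point is the local number of sheets. The indices in each fibre add up to $n$.

We record two direct consequences of the definition.

**(R)** *A point $y\in M$ is regular if and only if each simplex containing $f(y)$ has exactly one lift containing $y$.*

Indeed, near $y$ the map $f$ is a map of cones that is injective on each simplex. So it is a local homeomorphism exactly when it matches the simplices through $y$ bijectively with the simplices through $f(y)$. In particular, regularity is constant on the interior of each simplex of $M$.

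**(G)** *$M$ is obtained from the disjoint union of its facets by gluing them along common ridges.*

Indeed, given $y\in M$, take $U$ as in condition 3, so small that it meets only simplices containing $y$. The nonempty connected $d$-manifold $U\setminus f^{-1}(L)$ stays connected when the $(d-2)$-skeleton is removed. Hence $y$ lies in a facet, and any two facets through $y$ are joined by a chain of facets in which consecutive ones share a ridge through $y$.

## 3. Proof of Theorem C

A colouring of the vertices of a complex is *proper* if adjacent vertices have different colours. We write $*$ for the join.

**Lemma 1 (colouring a cone).** *Let $A$ be a properly coloured finite complex whose simplices have at most $k$ vertices. Let $C$ be any set of $k+1$ colours; $A$ may use colours both inside and outside $C$. Then the colouring extends properly to a subdivision of the cone $a*A$ that leaves $A$ undivided, with all vertices outside $A$ coloured from $C$.*

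*Proof.* We use induction on $k$. Give $a$ a colour $c\in C$. If $k=0$, then $A$ is empty and we are done.

Otherwise, the only monochromatic edges are the edges $au$ with $u\in A$ of colour $c$. Consider one of them. Let $w$ be its midpoint, and let $B$ be the link of $u$ in $A$. Bisecting $au$ replaces its star $a*u*B$ by the two cones
$$a*(w*B)\qquad\text{and}\qquad u*(w*B).$$
The simplices of $B$ have at most $k-1$ vertices, and $c$ does not occur in $B$. Apply the induction hypothesis to $w*B$ with the colour set $C\setminus\{c\}$. The resulting subdivision of $w*B$ does not use $c$, so its cones from $a$ and from $u$ are properly coloured.

This repair subdivides only simplices containing $au$, so it leaves $A$ undivided. No simplex contains two of the edges $au$, because $A$ is properly coloured. Hence all these edges can be repaired independently. ∎

A *marking* of a complex in $N$ assigns to each vertex $v$ a regular point $m(v)\in f^{-1}(v)$, in such a way that **no lift of an edge $uv$ joins $m(u)$ to $m(v)$.**

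**Lemma 2 (markings exist).** *If $(*)$ holds, then some subdivision $K$ of $T$ has a marking.*

*Proof.* Treat the simplices of $T$ in order of increasing dimension. Let $\sigma$ be a $k$-simplex whose boundary has already been subdivided into a marked complex $A$. For $k=0$, the complex $A$ is empty.

Use the lifts of $\sigma$ as colours. Colour each vertex $u$ of $A$ by the lift of $\sigma$ that contains $m(u)$. This lift exists and is unique by (R). The colouring is proper: if adjacent vertices $u,v$ received the same lift, the segment over $uv$ in that lift would join $m(u)$ to $m(v)$.

By $(*)$ there is a set $C$ of $k+1$ regular lifts of $\sigma$. Apply Lemma 1 to $\sigma=a*A$, where $a$ is the barycentre. For each new vertex $w$, let $m(w)$ be the point over $w$ in the lift that is its colour. This point is regular, since $w$ is interior to $\sigma$ and its colour lies in $C$.

A new edge $uv$ runs through the interior of $\sigma$, so each lift of $uv$ lies in a lift of $\sigma$. If it contained both $m(u)$ and $m(v)$, then $u$ and $v$ would have the same colour, by (R). So the marking extends over $\sigma$, and nothing on $\partial\sigma$ has changed. ∎

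**Lemma 3 (a marking identifies the unfolding).** *Suppose that $f$ has $d+1$ sheets and that a subdivision $K$ of $T$ has a marking. Triangulate $M$ by the lifts of the simplices of $K$. Then $\widehat K$ is simplicially isomorphic to $M$ over $N$.*

*Proof.* The interiors of the facets and ridges of $K$ miss $L$. So each facet and each ridge has exactly $d+1$ lifts, all regular.

For a facet $\sigma$ and a vertex $v$ of $\sigma$, let $\sigma_v$ be the unique lift of $\sigma$ containing $m(v)$. No lift contains two marks, so the $d+1$ lifts $\sigma_v$ are distinct. They are therefore all the lifts of $\sigma$. Thus
$$(\sigma,v)\longmapsto\sigma_v$$
is a bijection from the facets of $\widehat K$ to the facets of $M$.

Let $\sigma$ and $\tau$ be the two facets containing a ridge $\rho$. By (R), each lift of $\rho$ lies in exactly one lift of $\sigma$ and exactly one lift of $\tau$. So the lifts of $\rho$ pair the lifts of $\sigma$ bijectively with those of $\tau$.

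If $v$ is a vertex of $\rho$, then $\sigma_v$ and $\tau_v$ both contain the unique lift of $\rho$ through $m(v)$. Hence $\sigma_v$ is paired with $\tau_v$. This accounts for $d$ of the pairs, so the remaining lift of $\sigma$ is paired with the remaining lift of $\tau$.

The pairing is thus exactly the perspectivity. So the facets of $M$ meet along ridges by the rule that defines $\widehat K$. By (G), there are no further identifications in $M$. ∎

Lemmas 2 and 3 together prove Theorem C. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Add disjoint copies of $N$ to $M$, each mapped by the identity, until there are four sheets. Choose a triangulation $T$ of $N$ over which the covering is simplicial and which has $L$ as a subcomplex.

A simplex not contained in $L$ has four regular lifts. A simplex contained in $L$ has dimension at most 1 and has $4-2=2$ regular lifts. So $(*)$ holds. Theorem C identifies the enlarged covering with some $r:\widehat K\to N$, and $M$ is one of its components. ∎

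For Theorem B we use the following weak form of the theorem of Hilden [H] and Montesinos [M].

**Theorem (Hilden–Montesinos).** *Every closed connected orientable 3-manifold is a three-sheeted covering of $S^3$ branched over a link, with one point of index 2 and one regular point over each point of the link.*

*Proof of Theorem B.* Apply Theorem A to this covering. ∎

This completes the proofs of the main theorems.

## 5. Two complements

**Proposition 4 (necessity).** *Let $f:M\to N$ be a branched covering, simplicial over $T$. If $M$ is homeomorphic over $N$ to $\widehat K$ for some triangulation $K$ of $N$, then $(*)$ holds.*

*Proof.* Let $x$ be interior to a $j$-simplex $\kappa$ of $K$, and let $v$ be a vertex of $\kappa$. Perspectivities between facets containing $\kappa$ fix $v$. So near $x$ the copies $(\sigma,v)$ with $\sigma\supseteq\kappa$ are glued to one another just as the facets $\sigma$ are in $N$, and they are glued to no other copies. They give a regular point over $x$, and different vertices $v$ give different points. Hence $x$ has at least $j+1$ regular preimages.

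Every $k$-simplex of $T$ has an interior point outside the $(k-1)$-skeleton of $K$. It therefore has at least $k+1$ regular lifts. ∎

The *odd subcomplex* of $K$ is the union of the $(d-2)$-simplices that lie in an odd number of facets. The *projectivity* along a closed chain of adjacent facets is the product of the perspectivities along it. Problem 5.1.1 of [IJ] asks when these data can be prescribed. For closed manifolds the answer is as follows.

**Corollary 5.** *Let $L\subset N$ be a closed locally flat submanifold of codimension 2, and let $h:\pi_1(N\setminus L)\to S_{d+1}$ be a homomorphism. The following are equivalent.*

1. *Some triangulation of $N$ has odd subcomplex $L$ and projectivities given by $h$, for a suitable numbering of the vertices of a base facet.*
2. *The homomorphism $h$ sends every meridian of $L$ to a transposition.*

*Proof.* Go once around a $(d-2)$-simplex $\kappa$ that lies in $q$ facets. The resulting projectivity is the $q$-th power of the transposition of the two vertices of the initial facet that are not in $\kappa$. This shows that 1 implies 2.

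Conversely, assume 2. Take the Fox completion [F] of the $(d+1)$-sheeted covering of $N\setminus L$ defined by $h$. By local flatness, the local monodromy at each point of $L$ is generated by one transposition, so that point has $d-1$ regular preimages. Since $\dim L=d-2$, condition $(*)$ holds.

Let $K$ be given by Theorem C. By the definition of $\widehat K$, the projectivities of $K$ are the monodromy of $r$, which is $h$. By the first paragraph, a $(d-2)$-simplex of $K$ is odd exactly when it lies in $L$. ∎

The odd subcomplex is the mod 2 boundary of the sum of all ridges. So the hypothesis in [IJ] that $L$ bounds mod 2 follows from the other hypotheses.

## Appendix. The three-sheeted covering from surgery

A reader who accepts the Hilden–Montesinos theorem can skip this appendix. We derive the form stated in Section 4 from the theorem of Lickorish [L] and Wallace [Wa]: *every closed connected orientable 3-manifold $M$ is obtained by integral surgery on a link in $S^3$.*

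No novelty is claimed here. The use of surgery goes back to Montesinos. Cutting three spheres along two disjoint surfaces appears in Hilden, Lozano and Montesinos [HLM]. We work smoothly, which in dimension 3 is equivalent to working in the PL category.

**Step 1: two trivial links.** Crossing changes turn the surgery link into a trivial link $U_1$. A crossing change preserves the surgered manifold if we add a suitable small $\pm1$-framed circle around the two strands and adjust the other framings by integers. This is the standard blow-up move [R, §9H].

The added circles are unknots in disjoint balls, so they form a trivial link $U_2$. Thus $M$ is integral surgery on $U_1\cup U_2$, where each $U_j$ by itself is trivial. By adding distant 1-framed unknots, we may assume that both are nonempty.

**Step 2: two ribbon surfaces.** The components of $U_j$ bound disjoint discs in a 2-sphere $\Sigma_j$. Join these components in a row by disjoint arcs in $\Sigma_j$ outside the discs, obtaining a connected graph $G_j$. After a small isotopy of $\Sigma_2$, which preserves the link type of $U_1\cup U_2$, the two graphs are disjoint.

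Thicken them to disjoint handlebodies $H_1,H_2$, with $H_j$ symmetric under reflection across $\Sigma_j$. Then $H_j$ consists of one solid torus $V$ for each component of $U_j$, and these tori are joined in a row by 1-handles.

On each $V$ choose coordinates $(z,\theta)\in D^2\times S^1$ such that:

- the reflection is $z\mapsto\bar z$;
- the longitude $\lambda=\{z=1\}$ lies in the chosen disc in $\Sigma_j$;
- the curve $\{z=\theta\}$ represents framing $+1$.

The discs in $\Sigma_j$ bounded by the curves $\lambda$ cut the exterior $E_j=S^3\setminus\operatorname{int}H_j$ into a ball. So $E_j$ is a handlebody, and these curves form a complete system of meridians for it.

Suppose that $V$ has surgery coefficient $p$. Choose a map $g:S^1\to S^1$ of degree $p$ that equals 1 near all values of $\theta$ where 1-handles are attached. Replace the reflection on $V$ by
$$(z,\theta)\longmapsto\bigl(g(\theta)\bar z,\ \theta\bigr).$$
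Doing this on every $V$ gives an involution $\iota_j$ of $H_j$. It carries $\lambda$ to $\{z=g(\theta)\}$, which is the surgery curve on $\partial V$.

The fixed set $F_j$ of $\iota_j$ is a ribbon surface along $G_j$, with $p$ half-twists in $V$. The handlebody $H_j$ is a thickening of $F_j$, and $\iota_j$ exchanges its two local sides. So cutting $S^3$ open along $F_j$ amounts to deleting the interior of $H_j$, with the two lips of the cut paired by $\iota_j$.

**Step 3: three sheets.** Take three copies of $S^3$, numbered 0, 1, 2. For $j=1,2$, cut copies $0$ and $j$ along $F_j$ and reglue them crosswise. This gives a three-sheeted covering of $S^3$ branched over the link $\partial F_1\cup\partial F_2$. Over each point of $\partial F_j$, sheets $0$ and $j$ meet in a point of index 2, and the remaining sheet is regular.

By Step 2, the total space is
$$\bigl(S^3\setminus\operatorname{int}(H_1\cup H_2)\bigr)\ \cup_{\iota_1}E_1\ \cup_{\iota_2}E_2 .$$
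Thus each $H_j$ has been replaced by a handlebody for which the surgery curves form a complete system of meridians. Surgery on $U_j$ also replaces $H_j$ by a handlebody with this system of meridians. A complete system of meridians determines a handlebody filling, so the total space is $M$. ∎
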